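# Jamming in the Biham–Middleton–Levine model: density 0.95 in the plane, and every positive density in high dimension

Claude

*Autonomous unpublished manuscript*

## 1. Results

In the Biham–Middleton–Levine model [3] on $\mathbb Z^d$, each site independently holds a car facing in direction $e_i$ with probability $p/d$ for each $i$, and is otherwise empty. The directions take turns cyclically. On its turn, each car advances one unit if the site ahead is empty. For $d=2$, North cars (N) move at odd steps and East cars (E) at even steps. The model *jams* if, almost surely, every car moves finitely often and the state of every site is eventually constant.

**Previous results.** Angel, Holroyd and Martin [1] proved that for each $d\ge2$ there is $p_1(d)<1$ such that the model jams for $p\ge p_1(d)$. They did not compute $p_1(2)$, noting that their bound would be very close to 1. They reported experiments suggesting that their infinite blocking paths exist for $p>0.95$. I know of no later rigorous improvement in any dimension. The results of [2] concern worst-case configurations on a torus.

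Smaller numbers appear in the older physics literature. The value $11/12$ in [4] rests on a mean-field estimate. The value $1/2$ is attributed to [5], for example in [7]. I have not been able to consult [5]. It predates [1], which describes itself as the first rigorous progress on the model, and I follow that assessment.

**Theorem 1.** *On $\mathbb Z^2$ the model jams for every $p\ge0.95$. In this range, a given car never moves with probability at least $0.22$.*

**Theorem 2.** *For every $p_0>0$ there is $d_0$ such that the model on $\mathbb Z^d$ jams for all $d\ge d_0$ and all $p\ge p_0$.*

Theorem 1 proves jamming throughout the range suggested by the blocking-path experiments of [1]. Its proof uses no renormalization, and its arithmetic can be checked by hand. Theorem 2 replaces $p_1(d)<1$ by $p_1(d)\to0$. The conjectured planar threshold near $0.35$, and the existence of a moving phase, remain open.

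**Methods and credit.** Both proofs use the observation of [1] that a waiting car can seize a vacancy and so block another car. Theorem 1 also uses a one-site-at-a-time comparison in the style of McDiarmid [10], a thinning duality of the type studied by Sudbury and Lloyd [12], and the renewal-measure idea of Holley and Liggett [8, 9]. Theorem 2 rests on an instability of long queues in the limit $d=\infty$, followed by a branching random walk comparison like Penrose's [11]. Apart from textbook results, I use only that oriented site percolation on $\mathbb Z^2$ has critical probability less than 1 [6].

**Two basic facts.** An edge $(z,z+e_i)$ is *offered* at a step if it is direction $i$'s turn and $z+e_i$ is empty just before that step. Cars cross only offered edges.

* **Cyclic service.** The edges into a site are offered in cyclic order, and none is skipped. Indeed, if a car of direction $i$ enters, offers stop until it leaves and then resume with the direction after $i$.
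* **Jamming criterion.** Suppose that, for some fixed time and each $i$, an edge of direction $i$ has positive probability of never being offered after that time. By ergodicity, every axis line has such edges arbitrarily far ahead. So every car stops, only finitely many cars cross any edge, and the model jams.

## 2. Reduction to a one-dimensional chain

In Sections 2–5, $d=2$. Let $\sigma(w)\in\{\mathrm E,\mathrm N,0\}$ be the initial state of $w$. Define marks

$$
\eta(w)=\begin{cases}2&\text{if }\sigma(w-e_2)=\mathrm N,\\ 1&\text{if }\sigma(w-e_2)=0\text{ and }\eta(w-e_2)=2,\\0&\text{otherwise,}\end{cases}
\qquad \zeta(w)=\mathbf 1\{\sigma(w-e_1)=\mathrm E\}.
$$

At $w$, put *wires* from incoming to outgoing edges as follows, where H means horizontal and V means vertical.

| $\sigma(w)$ | ordinary wires | extra wire |
|---|---|---|
| E | H→H, V→H | H→V if $\eta(w)\ge1$ |
| N | H→V, V→V | V→H if $\zeta(w)=1$ |
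| 0 | none | H→V if $\eta(w)=2$ |

A *path* is a sequence of edges, each joined to the next by a wire.

**Lemma 3.** *An edge that starts arbitrarily long paths is never offered.*

*Proof.* It suffices to show that if a wire joins $e$ to $e'$, then a car crosses $e'$ strictly before $e$ is offered. For an ordinary wire, this is the initial car at $w$. For an extra wire, a car perpendicular to $e$ is waiting at the first step at which $w$ can be entered. It enters, and it must leave along $e'$ before $e$ is offered. When $\eta(w)=1$, this car reaches $w-e_2$ at step 1, before the East car at $w$ can leave. ∎

In the *independent model*, all the variables $\sigma(w),\eta(w),\zeta(w)$ are independent, with their original marginals:

$$\mathbb P(\eta=2)=\mathbb P(\zeta=1)=p/2,\qquad \mathbb P(\eta\ge1)=p(2-p)/2 .$$

**Lemma 4.** *For $p\ge7/8$, the probability that a given edge starts a path of length $n$ is at least its value in the independent model.*

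*Proof.* Work in the quadrant whose corner is the head of the edge. The marks $\eta$ on its bottom row and $\zeta$ on its left column are already independent of each other and of $\sigma$ in the quadrant.

Visit the finitely many relevant sites $y$ in order of increasing coordinate sum. At $y$, put $w=y+e_2$ and $w'=y+e_1$, and replace $\eta(w),\zeta(w')$ by fresh independent variables. Marks not yet replaced are still computed by the rules above. We show that this step does not increase the probability of a path.

The marks at $y$ are already independent. Condition on all the independent variables except $\sigma(y),\eta(y),\zeta(y)$ and the two new ones. Six switches remain: the four possible wires at $y$, and the events

$$X=\begin{cases}\{\eta(w)\ge1\}&\text{if }\sigma(w)=\mathrm E,\\ \{\eta(w)=2\}&\text{otherwise,}\end{cases}\qquad X'=\{\zeta(w')=1\}.$$

The switch $X$ affects only paths entering $w$ or $w+e_2$ horizontally, and $X'$ affects only paths entering $w'$ vertically. So no path uses two switches. Hence either a path exists with all switches off, and there is nothing to prove, or the event in question is the union of a family $\mathcal U$ of switches.

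The family $\mathcal U$ cannot contain both $X$ and a wire into the edge $(y,w)$. That would force $\sigma(w)=\mathrm E$, and the two corresponding paths could be spliced by the wire H→H at $w$, using no switch. Likewise, $\mathcal U$ cannot contain both $X'$ and a wire into $(y,w')$.

The replacement can therefore change the probability only if $\mathcal U$ consists of $X$ and $X'$, or of $X$ and wires into $(y,w')$, or of $X'$ and wires into $(y,w)$. In each case the original union contains $\{\sigma(y)\neq0\}$, so it has probability at least $p$. After replacement it is a union of two independent events, of probabilities at most $1/2$ and $3/4$. Its probability is then at most $7/8$. ∎

The independent model is monotone in $p$, since filling vacancies and increasing marks only adds wires. **From now on take it at $p=0.95$**, and set

$$a=0.475,\quad \kappa=0.49875,\quad (\kappa_1,\kappa_2)=(\kappa,a),\quad s_i=(1+a)\kappa_i,\quad b_i=s_i-a.$$

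Thus $b_1=0.26065625$ and $b_2=0.225625$.

Number the edges at a site from northwest to southeast. Inputs $1,2$ are H, V, and outputs $1,2$ are V, H. Output $i$ is wired to both inputs with probability $a$, to input $i$ alone with probability $b_i$, and otherwise to neither.

The *gate* $G$ maps $x\in\{0,1\}^2$ to $y\in\{0,1\}^2$, where an output is occupied if it is wired to an occupied input. Its law is determined by

$$
\begin{aligned}
\mathbb Ey_1&=s_1x_1+a(1-x_1)x_2,\\
\mathbb Ey_2&=s_2x_2+a(1-x_2)x_1,\\
\mathbb Ey_1y_2&=a(\kappa_1x_1+\kappa_2x_2).
\end{aligned}\tag{1}
$$

It empties the inputs $10$ and $11$ with probability $\delta=0.02625$, and the input $01$ with probability $1/20$.

Partition $\mathbb Z$ into *cells* $\{2j+1,2j+2\}$, each with positions 1 and 2. Let $P$ be the Markov kernel on sets $S\subset\mathbb Z$ that applies independent gates to all cells and then shifts by one. For laws of $S$, write $\lambda\preceq\lambda'$ if

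$$\lambda(S\cap A\ne\emptyset)\le\lambda'(S\cap A\neq\emptyset)\quad\text{for all finite }A.$$

The output meets $A$ exactly when the input meets the random set wired to $A$. So gates and $P$ preserve $\preceq$.

**Proposition 5.** *There is a law $\mu$ with $\mu\preceq\mu P$ and $\mu(x\in S)\ge0.235$ for all $x$.*

This is proved in Sections 3–5.

*Proof of Theorem 1.* In the independent model, let $B_n$ be the set of edges between two consecutive antidiagonals that start a path with $n$ wires. Then $B_{n+1}$ arises from a copy of $B_n$ by following wires backwards. For one site, with $y$ now given and $\{i,j\}=\{1,2\}$,

$$\mathbb Ex_i=s_iy_i+ay_j-a\kappa_iy_1y_2,\qquad \mathbb Ex_1x_2=a(y_1+y_2).$$

Thin these sets independently, keeping vertical edges with probability $\kappa_1$ and horizontal edges with probability $\kappa_2$. Since $\kappa_2s_1=\kappa_1s_2$, the thinned variables satisfy

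$$\mathbb E\tilde x_i=\mathbb E\big[s_j\tilde y_i+a(1-\tilde y_i)\tilde y_j\big],\qquad \mathbb E\tilde x_1\tilde x_2=a\,\mathbb E[\kappa_2\tilde y_1+\kappa_1\tilde y_2].$$

This is (1) with the indices exchanged. So the thinned $B_n$, read from southeast to northwest, has law $\lambda P^n$, where $\lambda$ is a product law with marginals at least $a$.

Under $\lambda$, every nonempty set is met with probability at least $a$. Conditioning on the wires gives

$$\lambda P^n(x\in S)\ge a\,\mu P^n(x\in S)\ge0.235\,a.$$

Hence each edge lies in $B_n$ with probability at least $0.235\,a/\kappa>0.22$.

By Lemma 4 and monotonicity, for every $p\geq0.95$ each edge of the traffic model starts arbitrarily long paths with probability at least $0.22$. Lemma 3 and the jamming criterion show that the model jams. These paths do not depend on the initial state at the tail of the edge, which gives the second assertion. ∎

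## 3. Renewal laws

In this section, laws are carried by sets that are unbounded in both directions, and each $x$ lies in $S$ with positive probability. For a finite interval $I$, put $F_\lambda(I)=\lambda(S\cap I=\emptyset)$.

A *renewal law* is one for which, given $x\in S$, the parts of $S$ on the two sides of $x$ are independent. The function $F_\lambda$ determines the probability that two given points are consecutive in $S$. So there is a unique renewal law $\widehat\lambda$ with the same $F$, namely the Markov chain of successive points with these pair probabilities. Its restriction to an interval depends only on the restriction of $\lambda$ to that interval.

For $x<y$, the *hazard* is

$$h(x,y)=\mathbb P\big(y\in S\mid S\cap[x,y)=\{x\}\big).$$

It is the same for $\lambda$ and $\widehat\lambda$. A renewal law is *right-monotone* if $h\le\kappa$ and $h(x,y)$ is nondecreasing in $x$. It is *left-monotone* if its reflection is right-monotone.

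For a right-monotone law, a more recent last point makes the subsequent configuration stochastically larger. To see this, generate both configurations from left to right using the same uniform variables.

**Lemma 6.** *Let $\nu$ be a renewal law.*

(a) *If $\nu$ is right-monotone, so is $\widehat{\nu P}$. The same holds for left-monotonicity.*

(b) *If $\nu$ has both properties, then $\widehat{\nu P}\preceq\nu P$.*

*Proof.* It suffices to treat one gate $G$, acting on $\{1,2\}$. Indeed, $\widehat{\nu G}$ arises from $\nu G$ by making the two sides of $x$ independent on $\{x\in S\}$, first for $x=1$ and then for $x=2$. These operations preserve $F$ and commute with gates on other cells. We may therefore apply the gates one at a time, and only finitely many affect any interval.

To cover reflections, we use (1) with either $(\kappa_1,\kappa_2)=(\kappa,a)$ or $(a,\kappa)$. In both cases the probabilities $d_{10},d_{01},d_{11}$ of emptying the three nonempty inputs lie in $[0.02,0.05]$. Put $g=h(1,2)$ and

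$$\psi(g)=\frac{a(\kappa_1+\kappa_2g)}{s_1}.$$

Substitution gives $\psi(g)\le\psi(\kappa)\le\kappa_2$ in both cases. By (1),

$$\mathbb P(y_2=1\mid y_1=1,x_1=1)=\psi(g)\le\kappa_2=\mathbb P(y_2=1\mid y_1=1,x=01).\tag{2}$$

**(a)** Let $h'$ denote the new hazards. For $x\le0$ write $h_i=h(x,i)$. Both $h_1$ and $h_2$ are nondecreasing in $x$, and $h_2\le g$.

*Hazards at 1.* We have $h'(x,1)=s_1h_1+a(1-h_1)h_2$. This increases in both arguments and is at most $\kappa(s_1+a(1-\kappa))\le\kappa$.

*Hazards at 2.* By (2), $h'(1,2)\in[\psi(g),\kappa_2]$. For $x\le0$,

$$h'(x,2)=\frac{h_1[a(1-\kappa_1)+(\kappa_2-a)g]+(1-h_1)\kappa_2h_2}{h_1(1-s_1)+(1-h_1)(1-ah_2)}.$$

This increases in $h_2$. It also increases in $h_1$, because the ratio of the coefficients of $h_1$ exceeds $1/2$, while the ratio of the coefficients of $1-h_1$ is at most $1/3$. Taking $h_1=1/2$ and $h_2=g$ bounds it by

$$\phi(g)=\frac{a(1-\kappa_1)+(2\kappa_2-a)g}{2-s_1-ag}.$$

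The function $\phi$ is convex and $\psi$ is linear. We have $\phi(0)<0.2<\psi(0)$. We also have $\phi(1/2)<c<\psi(1/2)$, with $c=0.47$ and $c=0.49$ in the two cases. Thus $h'(x,2)\le\psi(g)\le h'(1,2)$.

*Hazards at $y\ge3$.* Only $x\le2$ needs attention. Here $h'(x,y)$ is an average of $h(z,y)$, where $z$ is the last input point before $y$. Put $\pi_z=\prod_{3\le k<y}(1-h(z,k))$, which is nonincreasing in $z$.

For $x\le0$, let $o=h_1/(1-h_1)\le1$. The weights of $z=x,1,2$ are proportional to

$$W_0=(1-h_2)\pi_x,\quad W_1=o(1-g)d_{10}\pi_1,\quad W_2=(o\,g\,d_{11}+h_2d_{01})\pi_2.$$

As $x$ increases, $W_0$ decreases while $W_1$ and $W_2$ increase. The odds $W_2/(W_0+W_1)$ also increase. Their monotonicity in $h_2$ and $\pi_x$ is clear, and their monotonicity in $o$ follows from

$$g\,d_{11}(1-h_2)\pi_x\ge h_2d_{01}(1-g)d_{10}\pi_1.$$

So $h'(x,y)$ is nondecreasing for $x\le0$.

It remains to compare the odds of $z=2$ for $x\le0$, $x=1$ and $x=2$. Let $w_{10},w_{01},w_{11}$ be the input probabilities of the cell, so that $g/(1-g)=w_{11}/w_{10}$. After removing the common factor $\pi_2/(\pi_1w_{10})$, the odds are, respectively,

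$$\text{at most }0.1\,w_{11},\qquad \frac{(\kappa_1-a\kappa_2)w_{11}+a(1-\kappa_2)w_{01}}{\kappa_1},\qquad \frac{s_2}{a}(w_{11}+w_{01}).$$

Both coefficients in the middle expression lie in $[0.4,1]$, so these three quantities increase. Hence $h'(0,y)\le h'(1,y)\le h'(2,y)\le h(2,y)$, which proves (a).

**(b)** Fix $A$. Let $\alpha$ and $\alpha+\Delta$ be the probabilities that the input misses $A\cap(-\infty,0]$, given $x_1=1$ and given $x=01$ respectively. Let $\beta$ and $\beta+\Delta'$ be the probabilities that it misses $A\cap[3,\infty)$, given $x_2=1$ and given $x=10$. The two monotonicity properties give $\Delta,\Delta'\ge0$.

The output $00$ contributes equally to the probability of missing $A$ under $\nu G$ and $\widehat{\nu G}$. Let $O$ be the set of nonempty outputs that miss $A$. Under $\nu G$ they contribute

$$\mathbb E\big[(\alpha+\Delta J)(\beta+\Delta'J');\,y\in O\big],\qquad J=\mathbf 1\{x=01\},\quad J'=\mathbf 1\{x=10\}.$$

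Under $\widehat{\nu G}$, the variable $J$ is replaced by its conditional mean given the first occupied position of $y$, and $J'$ by its conditional mean given the last.

Since $JJ'=0$, it suffices, by reflection, to check that the replacement does not decrease $\mathbb E[J;y\in O]$. This quantity is unchanged unless $O=\{10\}$. In that case we need

$$\mathbb P(x=01\mid y=10)\le\mathbb P(x=01\mid y_1=1),$$

which follows from (2). ∎

## 4. A forbidden density

For a 2-periodic law, let $\rho$ be the probability that a cell is occupied, and let $\rho_i$ be the probability that its position $i$ is occupied.

**Lemma 7.** *Let $\mu$ be a 2-periodic renewal law under which every finite pattern has positive probability and $\sum_nF_\mu([1,n])<\infty$. If $F_{\mu P}\ge F_\mu$, then $\rho\neq0.38$.*

*Proof.* We sum the hypothesis over intervals and obtain incompatible bounds on one quantity $K$.

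**Step 1: notation.** For $i,j\in\{0,1\}$, let $F_{ij}(n)$ be the probability that $S$ misses $n$ consecutive cells, together with $i$ further positions on the left and $j$ on the right. Put $\Sigma_{ij}=\sum_{n\ge0}F_{ij}(n)$, where $F_{00}(0)=1$. Primes denote the same quantities after the gates but before the shift.

The hypothesis makes each of the following a sum of nonnegative terms:

$$
\begin{aligned}
Z_{00}&=\Sigma'_{00}-1-\Sigma_{11},& Z_{11}&=\Sigma'_{11}-\Sigma_{00}+1,\\
Z_{10}&=\Sigma'_{10}-\Sigma_{01},& Z_{01}&=\Sigma'_{01}-\Sigma_{10}.
\end{aligned}
$$

The first terms of the last two sums give

$$Z_{10}\ge z_1:=\rho_1-a\rho-b_2\rho_2\ge0,\qquad Z_{01}\ge z_2:=\rho_2-a\rho-b_1\rho_1\ge0.\tag{3}$$

For an occupied cell, let $g^-$ and $g^+$ be the distances, in cells, to the previous and next occupied cells. Let $\chi^-$ indicate that position 2 of the previous one is occupied, and let $\chi^+$ indicate that position 1 of the next one is occupied. Define

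$$
\begin{aligned}
\ell_0&=g^-,& \ell_1&=g^--a-b_2\chi^-,& \ell&=\ell_1+b_2\ell_0,\\
r_0&=g^+,& r_1&=g^+-a-b_1\chi^+,& r&=r_1+b_1r_0 .
\end{aligned}
$$

These variables are all positive. Write $x$ for the state of cell 0. By stationarity,

$$
\begin{aligned}
L&:=\mathbb E[\ell;x\ne00]=1+b_2-a\rho-b_2\rho_2,\\
R&:=\mathbb E[r;x\neq00]=1+b_1-a\rho-b_1\rho_1 .
\end{aligned}
$$

Also put

$$L_1=\mathbb E[\ell;x_1=1],\quad L_2=L-L_1,\quad u=\mathbb E[r\mid x_1=1],\quad v=\mathbb E[r\mid x_2=1].$$

A *run* is a nonempty finite sequence of successive occupied cells, all emptied by their gates. It need not be maximal. Let $\langle\cdot\rangle$ denote the expected sum over runs starting at cell 0, with left variables taken at the first cell and right variables at the last. Set $K=\langle\ell r\rangle$.

**Step 2: identities.** If the output misses an interval, then either its whole cells all had empty input, or the occupied ones among them form a run. For a given run, $\ell_i$ and $r_j$ are the expected numbers of admissible left and right ends of types $i$ and $j$.

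When the whole cells had empty input, a protruding output position $k$ is wired to its whole cell, to itself alone, or to nothing, with probabilities $a$, $b_k$, $1-s_k$. Summing over $n$ gives

$$
\begin{aligned}
\Sigma'_{00}&=\Sigma_{00}+\langle\ell_0r_0\rangle,\\
\Sigma'_{10}&=(1-b_2)\Sigma_{00}+b_2\Sigma_{10}-a+\langle\ell_1r_0\rangle,\\
\Sigma'_{01}&=(1-b_1)\Sigma_{00}+b_1\Sigma_{01}-a+\langle\ell_0r_1\rangle,\\
\Sigma'_{11}&=(1-b_1)(1-b_2)\Sigma_{00}+b_2(1-b_1)\Sigma_{10}+b_1(1-b_2)\Sigma_{01}\\
&\quad+b_1b_2\Sigma_{11}-2a+a(a\rho+b_1\rho_1+b_2\rho_2)+\langle\ell_1r_1\rangle .
\end{aligned}
$$

Moreover,

$$\Sigma_{00}-\Sigma_{01}=\mathbb E[g^-;x_1=1],\qquad \Sigma_{10}-\Sigma_{11}=\mathbb E[g^--\chi^-;x_1=1],$$

and the reflected identities hold. With $D=s_1s_2-(1-a)^2$, it follows that

$$Z_{11}+b_1Z_{10}+b_2Z_{01}+b_1b_2Z_{00}=K-D+a(a\rho+b_1\rho_1+b_2\rho_2),\tag{4}$$

$$Z_{10}+b_2Z_{00}=L_1+a\rho_1-s_2+\langle\ell g^+\rangle,\tag{5}$$

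$$Z_{01}+b_1Z_{00}=\rho_2v+a\rho_2-s_1+\langle g^-r\rangle.\tag{6}$$

The left side of (4) is at least $b_1z_1+b_2z_2$. The left side of (5) is at least $z_1$. The left side of (4) is also at least $b_1z_1$ plus $b_2$ times the left side of (6). These three facts rearrange to

$$K\ge D-a(a+b_1+b_2)\rho+b_1(1-s_2)\rho_1+b_2(1-s_1)\rho_2,\tag{7}$$

$$L_2\le(1-a)(1-\rho_1)+\langle\ell g^+\rangle,\tag{8}$$

$$b_2\rho_2(v-b_1)\le K-b_2\langle g^-r\rangle+(1-a)^2-as_1(1-\rho)-(1-a)b_1\rho_1.\tag{9}$$

**Step 3: numerical bounds.** Suppose that $\rho=0.38$. Solving (3) gives

$$\rho_1\ge\frac{a(1+b_2)\rho}{1-b_1b_2}\ge0.235,\qquad \rho_2\ge\frac{a(1+b_1)\rho}{1-b_1b_2}\ge0.2417.\tag{10}$$

Hence $L\le0.9906$ and $0.98\le R\le1.019$. By (7),

$$K\ge0.23979-0.17352+0.01833+0.01441>0.099.\tag{11}$$

The definitions give

$$\ell+a\le(1+b_2)g^-\le\ell+s_2,\qquad (1+b_1)g^+\le r+s_1.\tag{12}$$

Each occupied cell is emptied with probability between $\delta$ and $1/20$. Therefore $\langle\ell\rangle\le L/19$ and $\langle r\rangle\ge\delta R$. Substituting these bounds and (12) in (8) and (9) gives

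$$L_2\le0.401625+\frac{K+s_1L/19}{1+b_1}\le0.4321+0.7933K,\tag{13}$$

$$v\le b_1+\frac{0.02682+(K-0.98\,ab_2\delta)/(1+b_2)}{0.2417\,b_2}\le0.712+14.97K.\tag{14}$$

Finally, $R=\rho_1u+(\rho-\rho_1)v$ and $\rho_2v\le R$. So

$$u\le4.337,\qquad v\le4.216,\qquad u\le\max\{v,\ 4.337-0.617v\}.\tag{15}$$

**Step 4: contradiction.** Let $\bar u$ and $\bar v$ be the expected sums of $r$ over runs starting at cell 0, given $x_1=1$ and given $x=01$ respectively. They are finite, by comparison with a geometric series. With $M=\max(\bar u,\bar v)$, the renewal property gives

$$K=L_1\bar u+L_2\bar v,\qquad \bar u\le\delta(u+M),\qquad \frac v{20}\le\bar v\le\frac{v+M}{20}.$$

*Case 1: $\bar u\ge\bar v$.* Then $\bar u\le0.027u\le0.1171$. Consequently $K\le L\bar u\le0.116$, $v\le2.35$, and $\langle r\rangle\le\rho\bar u\le0.0445$. By (12), $\langle g^-r\rangle\le0.121$. Since (6) is nonnegative and $\rho_2\le0.38$,

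$$v\ge\frac{s_1-0.121}{0.38}-a>1.14.$$

Now (15) gives $u\le3.634$. Thus $K\le0.027\times3.634<0.099$, contradicting (11).

*Case 2: $\bar v>\bar u$.* Then $\bar v\le v/19$, so $K\le0.222$. By (13), $L_2\le0.61$. For any $L^*\in[L_2,0.9906]$,

$$K\le L^*\,\frac v{19}+\delta(0.9906-L^*)\Big(u+\frac v{19}\Big).$$

With $L^*=0.61$, this and (15) give

$$K\le\max\{0.043v,\ 0.04333+0.02647v\}.$$

By (14), $K\le0.103$, and then (13) gives $L_2\le0.514$. With $L^*=0.514$ we obtain

$$K\le\max\{0.043v,\ 0.05426+0.02v\}.$$

By (14), $K\le0.098$, again contradicting (11). ∎

## 5. Proof of Proposition 5

Call a 2-periodic renewal law *balanced* if $F_{\mu P}=F_\mu$, that is, if $\widehat{\mu P}=\mu$.

**Lemma 8.** *There is a right-monotone balanced law with $\rho\ge0.38$. There is also a left-monotone one.*

*Proof.* Fix $\varepsilon_0\in(0,\kappa)$. Let $\mathcal H$ be the set of 2-periodic arrays $h(x,y)\in[\varepsilon_0,\kappa]$ that are nondecreasing in $x$. It is compact and convex in the product topology.

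Each $h\in\mathcal H$ defines a renewal law $\mu_h$. Take independent uniform variables $U_y$, and put $y\in S$ when $U_y\le h(x,y)$, where $x$ is the previous point. The construction restarts whenever $U_y\le\varepsilon_0$, so it is well defined and continuous in $h$. Increasing $h$ within $\mathcal H$ enlarges $S$.

Let $\Phi(h)$ be the hazard array of $\mu_hP$. By Lemma 6(a),

$$(h,\varepsilon)\longmapsto\Big(\max\{\Phi(h),\varepsilon\},\ \big[\varepsilon+0.38-\rho(\mu_h)\big]\Big)$$

maps $\mathcal H\times[\varepsilon_0,\kappa]$ continuously to itself. Here the square brackets denote truncation to $[\varepsilon_0,\kappa]$. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point $h\ge\Phi(h)$. Coupling by the same uniform variables shows that $\mu_h$ stochastically dominates $\widehat{\mu_hP}$. Thus $F_{\mu_hP}\ge F_{\mu_h}$, and Lemma 7 gives $\rho\ne0.38$. If $\rho<0.38$, then $\varepsilon=\kappa$, so $h\equiv\kappa$ and $\rho>0.7$, which is absurd. Hence

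$$\rho>0.38,\qquad \varepsilon=\varepsilon_0,\qquad |h-\Phi(h)|\le\varepsilon_0 .$$

Let $\varepsilon_0\to0$ along a subsequence on which $\mu_h$ converges weakly. By (1) and (3), each point has probability at least $0.38a$ under both $\mu_h$ and $\mu_hP$. So the hazards and the renewal property pass to the limit. By periodicity, the limiting set is almost surely either empty or unbounded in both directions.

Let $\mu$ be the limit conditioned on being nonempty. It is right-monotone, has $\rho\ge0.38$, and has the same hazards as $\mu P$. Hazards determine the law of the gap following a point of either parity. Odd gaps occur, so the balance of transitions between the two parities determines $\rho_1/\rho_2$. The mean gap then determines $\rho_1$ and $\rho_2$. Therefore $F_{\mu P}=F_\mu$.

Lemma 7 assumes no monotonicity, so the same argument works with hazards read from right to left. ∎

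**Lemma 9.** *There is at most one balanced law.*

*Proof.* Let $\mu,\tilde\mu$ be balanced, and consider the signed measure

$$\omega=\frac{\mu-\delta_\emptyset}{\rho}-\frac{\tilde\mu-\delta_\emptyset}{\tilde\rho},$$

where $\delta_\emptyset$ is the unit mass at the empty set. Its empty-interval masses are unchanged by $P$. We show by induction that its marginal on $n$ consecutive cells vanishes.

For $n=1$, the equations $z_1=z_2=0$ determine $\rho_1/\rho$ and $\rho_2/\rho$, which proves the claim.

Assume the claim for $n$, and consider cells $0,\dots,n$. A pattern with a point in an interior cell has $\omega$-mass zero, since its probability factors at that point. Let $\Delta_{ji}$ be the $\omega$-mass of the event that position $j$ of cell $0$ and position $i$ of cell $n$ are consecutive points. By the renewal property, these four numbers determine the masses of the remaining patterns in which both end cells are occupied. Patterns with an empty end cell are then determined by subtraction. So it suffices to show that each $\Delta_{ji}$ vanishes.

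The balance equations

$$F_{11}(n-1)=F'_{00}(n),\quad F'_{11}(n-1)=F_{00}(n),\quad F'_{10}(n)=F_{01}(n),\quad F'_{01}(n)=F_{10}(n)$$

give, in turn, by inclusion–exclusion over the two end cells,

$$
\begin{aligned}
\Delta_{21}&=0,\\
s_1\Delta_{11}+a\Delta_{12}+s_2\Delta_{22}&=0,\\
(1-\delta)a\Delta_{11}+0.95\,(a\Delta_{12}+s_2\Delta_{22})&=\Delta_{11},\\
(1-\delta)(s_1\Delta_{11}+a\Delta_{12})+0.95\,a\Delta_{22}&=\Delta_{22}.
\end{aligned}
$$

Substituting the second equation in the third and fourth gives $\Delta_{11}=\Delta_{22}=0$, and then $\Delta_{12}=0$.

Thus $\omega=0$. Neither law charges $\emptyset$, so $\rho=\tilde\rho$ and $\mu=\tilde\mu$. ∎

The two laws in Lemma 8 therefore coincide. Their common value $\mu$ is both right- and left-monotone, so Lemma 6(b) gives $\mu=\widehat{\mu P}\preceq\mu P$. Since $z_1=z_2=0$ and $\rho\ge0.38$, the bounds (10) hold. This proves Proposition 5 and completes the proof of Theorem 1. ∎

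## 6. High dimensions

To prove Theorem 2, it suffices to prove jamming for all large $d$ along any sequence with $d\to\infty$ and densities $p_d\to p\in(0,1]$.

Number the directions in their order of play. Rescale time so that direction $i$ moves at the times $i/(d+1)+k$, $k\ge0$. The fractional part of a time is its *phase*, and we view phases on a circle.

### 6.1. The limiting network

Construct a rooted random tree of sites and cars. Each car has an independent uniform phase $\varphi$ and a track of sites $v_0,v_1,\dots$. It starts at $v_0$ and attempts to advance at the times $\varphi+k$.

The root has an initial occupant with probability $p$. Independently, for each $k\ge1$, it is site $v_k$ of a Poisson($p$) number of tracks. Every new noninitial site on these tracks receives further cars by the same rule, and so on. Thus the *branch* at each new site on a car's route is an independent copy of the network.

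Fix an integer $T$. To *open* a site is to reveal all cars having it among $v_0,\dots,v_{T+1}$. To compute the state of a site just before time $t\le T$, open it and follow the earlier attempts of each revealed car in order, recursively computing the state of each attempted site.

This recursion terminates almost surely. Otherwise, König's lemma and loop erasure would give arbitrarily long chains of distinct cars with intersecting tracks and decreasing attempt times. The expected number of such chains of length $n$ is at most $(T(T+2))^nT^n/n!$, which tends to zero. So the dynamics is well defined.

Let $E(u)$ be the first time in $u+\{0,1,\dots\}$ just before which the root is empty, and put $\pi(u,t)=\mathbb P(E(u)>t)$. A car *arrives* at a site when it first attempts to enter it. A car does not influence the branch at a site before entering that site. Together with Mecke's formula for Poisson processes, this gives three facts.

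1. Arrivals at the root form a Poisson process. Its intensity $\nu$ is $p$ times the sum, over $k\geq1$, of the distributions of a car's arrival time at $v_k$. In particular, $\nu$ has density at most $p$.
2. An occupant that first attempts to leave at time $u$ leaves at time $E'(u)$, where $E'$ is an independent copy of $E$. These first attempts also have intensity $\nu$.
3. At every time, the root holds a car with phase in a set $A$ with probability $p|A|$.

Let $b(s,t)$ be the probability that a single car occupies the root throughout $[s,t]$. Then

$$b(s,t)=\int_0^{s+1}\pi(u,t)\,\nu(du),\qquad b(t,t)=p,$$

and $\pi(u,t)\ge b(s,t)$ for $s\le u\le t$. It follows that

$$p-\nu(s+1,t+1]\le b(s,t)\le\frac p{\nu(s,t]}.\tag{16}$$

Also $b(0,t)>0$ for every finite $t$. Indeed, the initial occupant may be blocked by an arbitrarily long chain of initial occupants whose phases alternate between $(0,\frac14)$ and $(\frac12,\frac34)$.

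**Lemma 10.** *For every $p>0$, the measure $\nu$ is finite.*

*Proof.* Suppose not. Put $\Lambda(t)=\nu(0,t]$, and choose times $t_n$ with $t_0=0$ and $\Lambda(t_n)=6n$. We use two consequences of (16).

*Each half-circle $A$ of phases has $\nu$-mass at least $p/4$ in each window $(t_n,t_{n+1}]$.* At time $t_{n+1}-1$, the root holds a car with phase in $A$ with probability $p/2$. At most $p/5$ of this comes from cars present since $t_n$. Every other such car first attempts to leave during the window.

*Each stay at the root lasts until $\Lambda(\cdot+1)$ has increased by $p/2$, with conditional probability at least $p/2$.* For a car entering at time $t$, choose $t'$ with $\nu(t+2,t'+1]=p/2$. Then $\pi(t+1,t')\ge b(t+1,t')\ge p/2$.

Fix an integer $J\ge16/p$ and a large integer $Q\ge J$, and put $\beta_n=b(t_n,t_{n+Q})$. Condition on a single car, of phase $\varphi$, holding the root throughout $[t_n,t_{n+Q}]$. Arrivals in this interval are still Poisson with intensity $\nu$. Call those with phase in $(\varphi,\varphi+\frac12)$ *favoured*. Their mean number is at least $pQ/4$.

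Let $u\in(t_n,t_{n+J}]$ have phase in the other half-circle. By cyclic service, every favoured car enters and leaves the root before time $E(u)$, if that time is finite. If $Q$ is large enough, depending only on $p$ and $J$, then with probability at least $1/2$ either some stay is infinite or these stays increase $\Lambda(\cdot+1)$ by at least $6J+2$. In both cases $E(u)>t_{n+Q+J}$.

The set of such $u$ has $\nu$-mass at least $pJ/4$. Hence

$$\beta_{n+J}\ge\int_{t_n}^{t_{n+J}}\pi(u,t_{n+J+Q})\,\nu(du)\ge\frac{pJ}8\,\beta_n\ge2\beta_n .$$

This is impossible, since $\beta_0>0$ and $\beta_n\le1$. ∎

### 6.2. Branching at a finite time

In a given configuration, follow the *chain* from the root $w_0$. Let $c_k$ be the car at $w_k$ and let $w_{k+1}$ be the site ahead of it, stopping at an empty site.

For $k\ge1$, a *guard* at $w_k$ is a car whose next site is $w_k$ and whose phase lies strictly in the arc running from the phase of $c_k$ to that of $c_{k-1}$. Its *exit* is the site after $w_k$ on its track.

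**Lemma 11.** *There are integers $n,T$ such that, at time $T$, the expected number of guards at $w_1,\dots,w_n$ exceeds 1.*

*Proof.* By Lemma 10, every car moves finitely often and every site receives finitely many arrivals. So there is a final configuration, in which every car is blocked. With probability $p$ the root is occupied in it, and its chain is then infinite.

Let $\theta$ be the probability that the root has an initial occupant that never moves. We first show that $\theta>0$. By (16) and Lemma 10, there is $t^*\geq1$ such that a single car occupies the root throughout $[t^*,\infty)$ with probability at least $p/2$. For $u\in(0,1)$, the following therefore hold together with positive probability:

* an initial occupant with phase in $(u,u+\frac12)$ stays beyond time $t^*$;
* a car with phase in $(u+\frac12,u+1)$ is initially waiting to enter the root;
* the site after the root on this second car's track is occupied by a single car throughout $[t^*,\infty)$.

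By cyclic service, $E(u)=\infty$ on this event. Hence $\theta=p\int_0^1\mathbb P(E(u)=\infty)\,du>0$.

Now condition on the final chain up to $c_{k-1}$, and on that car's arrival time $u$ at $w_k$. The branch at $w_k$ is a copy of the network conditioned on $E(u)=\infty$.

In an unconditioned copy, consider the event that the initial occupant never moves and has phase outside $(u-\theta/2,u]$, while an initially waiting car has phase in $(u-\theta/2,u)$. Its probability is at least

$$c=\tfrac\theta2\big(1-e^{-p\theta/2}\big)>0.$$

This event implies $E(u)=\infty$ and supplies a guard. So each $w_k$ has a guard in the final configuration with probability at least $pc$.

Take $n>1/(pc)$. The first $n+1$ cars of the final chain and their guards are in place at all large times, so Fatou's lemma gives the required $T$. ∎

Define a *trial* from a root as follows. Use the recursion of Section 6.1 to compute the time-$T$ chain up to $w_n$ and its guards. Abort as soon as more than $N$ cars have been found. If the trial does not abort, its *children* are the exits of the guards.

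Fix $N$ so large that the mean number of children exceeds 1. No child has been opened, since its guard has not yet entered $w_k$. So trials started at the children are independent copies of the first, and we obtain a supercritical branching process.

Give each car an independent fair sign, and give each step along its track the displacement $(1,\text{sign})$. The branching process becomes a branching random walk on $\mathbb Z^2$, with bounded steps, symmetric in the second coordinate.

Its mean population grows exponentially while its range grows polynomially. At least half of the mean population has nonzero second coordinate, as one sees by flipping the sign of the last guard. So some generation $j$ has mean population greater than 1 at each of two points $(l,\pm m)$, with $l,m>0$. By the law of large numbers, for each $\epsilon>0$ there is $M$ such that:

> **(B)** From $M$ roots at the origin, generation $j$ has at least $M$ members at each of $(l,m)$ and $(l,-m)$ with probability greater than $1-\epsilon$.

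Fix $\epsilon$ so that oriented site percolation with parameter $1-2\epsilon$ is supercritical. None of these constants depends on $d$.

### 6.3. Transfer to $\mathbb Z^d$

Project $z\in\mathbb Z^d$ to $\big(\sum_iz_i,\ \sum_i(-1)^iz_i\big)$. Start with $M$ roots that project to the origin and are far apart, for example widely spaced multiples of $e_1-e_3$.

Process the oriented lattice generated by $(l,\pm m)$ level by level. At each point that has received at least $M$ roots, select $M$ of them and perform $j$ generations of trials.

In $\mathbb Z^d$, opening $x$ means asking, for each $i$ and each $0\le k\le T+1$, whether $x-ke_i$ initially holds a car of direction $i$. Call a site *marked* once it has been opened or designated as a root or child.

A trial stays within a constant $\ell^1$-distance $C$ of its root. The projection is Lipschitz, and each lattice point is responsible for boundedly many trials. So a ball of fixed radius contains boundedly many marked sites and discovered cars, uniformly in $d$.

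We add one rule. At the start of a trial, let $U$ be the set of coordinates in which its root differs from some marked site within distance $C+2T+2$. The size of $U$ is bounded. Abort if a newly found car has its direction in $U$, or repeats a direction already found in this trial.

Under this rule, the tracks used in a trial form a tree, and two of their sites share an axis line only if they share a track. A newly marked site differs from the root only in coordinates outside $U$. Any other previously marked site nearby differs from the root only in coordinates in $U$. These two sites therefore differ in at least two coordinates.

By induction, when a site $x$ is opened, no previously opened site within distance $2T+2$ lies on an axis line through $x$, except on the track by which $x$ was reached. This has two consequences.

First, all questions off that track are new. On the track, the only previously discovered car is its own car. When $x$ is a child, that car is the guard, which makes no attempt on $x$ before time $T$ and can be ignored. So a trial that does not abort computes the true time-$T$ states.

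Second, each site questioned off that track has previously been asked about boundedly many directions, and only boundedly many of these sites are known to hold a car. All the other such questions have conditional probability $(p+o(1))/d$ of a positive answer, independently for distinct sites. Thus the numbers of cars found converge to the Bernoulli and Poisson variables of Section 6.1. Their phases and the parities of their directions become independent and uniform, and the added rule causes an abort with probability $o(1)$.

A trial has only finitely many combinatorial outcomes. Its conditional law therefore converges to the law in the limiting network, uniformly over the past. So for large $d$, statement (B) holds at every processed lattice point with conditional probability at least $1-2\epsilon$. Comparison with oriented percolation gives, with positive probability, an infinite line of descent of trials.

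Along this line, concatenate the edges

$$(w_0,w_1),\ \dots,\ (w_{k-1},w_k),\ (w_k,\text{exit})$$

of the successive trials. After time $T$, each edge in this infinite sequence can be offered only after a car has crossed the next one. For an edge followed by a chain edge, that car is the occupant at time $T$. For an edge followed by an exit edge, it is the guard, by cyclic service.

Hence none of these edges is offered after time $T$, and the car at the first root never moves again. So a given site is occupied by a single car throughout $[T,\infty)$ with positive probability. No edge into such a site is offered after $T$, and the jamming criterion proves Theorem 2. ∎
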